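\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title[Multiple points of immersed hypersurfaces]{Multiple Points of Immersed Hypersurfaces and Regular Homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed connected oriented manifold of dimension $n\geq 3$. We ask which multiple points of an immersion $M\to\R^{n+1}$ can be removed by regular homotopy. For $r\geq (n+3)/2$ we show that an immersion is regularly homotopic to one of multiplicity $\leq r$ iff it is cobordant to one. A null-cobordant immersion can be brought to multiplicity $\leq (n+1)/2$, and for $n\geq 4$ the $(n+1)$-tuple points of any immersion can be removed. We also classify immersions up to regular homotopy without $(n+2)$-tuple points. Each regular homotopy class splits into two classes if $n$ is even, and into classes indexed by $\Z/2[z,z^{-1}]$ if $n$ is odd.
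\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented smooth manifold of dimension $n\geq 3$, and let $E=\R^{n+1}$. Each sheet of an oriented hypersurface immersed in $E$ has a positive side and a negative side. Cobordism of immersions will mean oriented cobordism. The cobordism classes form the stable stem $\pi_n^s$ ([W]).

\begin{dfn}
The ``multiplicity'' $\mu(f)$ of a map $f$ is the largest number of points having a common image under $f$.
\end{dfn}

A generic immersion $M\to E$ has multiplicity $\leq n+1$, and a generic regular homotopy has finitely many $(n+2)$-tuple points.

The problem of deciding whether a regular homotopy class of immersions $V^n\to W^m$ contains one without $k$-tuple points is posed in [Sa]. It is treated there in the range $(k+1)(n+1)\leq km$, extending the case $k=2$ of [Ha]. This range never includes hypersurfaces. For maps of complexes, pairs of $k$-tuple points can be cancelled in codimension $\geq 3$ ([MW]), and for $k\geq 3$ also in codimension 2. The corresponding statement in codimension one is false ([AMSW]).

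The earlier results on hypersurfaces concern cobordism. The parity of the number of $(n+1)$-tuple points was studied in [F], [K], [E], and in [C] the $(n+1)$-tuple and $n$-tuple points are removed by surgeries, which change the manifold. We keep both the manifold and the regular homotopy class, and prove:

\begin{thm}\label{A}
Let $r\geq (n+3)/2$ be an integer. An immersion $f:M\to E$ is regularly homotopic to an immersion of multiplicity $\leq r$ iff it is cobordant to an immersion of multiplicity $\leq r$.
\end{thm}

\begin{thm}\label{B}
A null-cobordant immersion $f:M\to E$ is regularly homotopic to an immersion of multiplicity $\leq (n+1)/2$. More generally, if $M$ is $(c-1)$-connected, where $1\leq c\leq (n-1)/2$, then the bound is $(n+1)/(c+1)$.
\end{thm}

For the points of highest multiplicity this gives a complete answer:

\begin{cor}\label{top}
If $n\geq 4$ then every immersion $M\to E$ is regularly homotopic to one without $(n+1)$-tuple points. If $n=3$, this holds for a generic immersion iff its number of quadruple points is even.
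\end{cor}

Since $\pi_n^s=0$ for $n=4,5,12$, Theorem \ref{B} also gives:

\begin{cor}
For $n=4,5,12$, every immersion $M\to E$ is regularly homotopic to one of multiplicity at most $2,3,6$ respectively.
\end{cor}

We do not compute the least multiplicity within a general cobordism class, and we do not claim that the bounds in Theorems \ref{A} and \ref{B} are optimal.

We next turn to the multiple points of regular homotopies.

\begin{dfn}
For an immersion $f$ of a closed oriented hypersurface, let $w_f$ be the winding number function on the complement of the image. It is 0 near infinity, and rises by 1 when we cross a sheet from its positive to its negative side. The ``index'' $\ind(p)$ of a multiple point $p$ is the winding number at $p$ after all the sheets through $p$ have been pushed slightly to their negative side.
\end{dfn}

\begin{dfn}
Let $I$ be the space of immersions $M\to E$ of multiplicity $\leq n+1$, and let $[f]$ denote the component of $f$ in $I$. Let $\Lambda=\Z/2[z,z^{-1}]$ if $n$ is odd, and let $\Lambda=\Z/2$, with $z=1$, if $n$ is even. For a generic regular homotopy $f_t$ with ends in $I$, put
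$$\St(f_t)=\sum_p z^{\ind(p)}\in\Lambda ,$$
where $p$ runs over the $(n+2)$-tuple points which occur.
\end{dfn}

For plane curves, compare Arnold's strangeness [A] and its refinements in [T]. There such counts are far from being complete invariants ([V]). For surfaces, the mod 2 count of quadruple points is the invariant of [N1], and the index is, up to normalization, the degree used in [N2] to study finite order invariants.

\begin{thm}\label{C}
$\St(f_t)$ depends only on the ends $f_0,f_1$. For any $f\in I$, the map $g\mapsto\St(f,g)$ is a bijection from the set of components of $I$ in the regular homotopy class of $f$, onto $\Lambda$.
\end{thm}

Every eversion of $S^2$ has a quadruple point ([MB]). In contrast we have:

\begin{cor}\label{emb}
Any two regularly homotopic embeddings $M\to E$ are joined by a regular homotopy without $(n+2)$-tuple points. In particular, $S^6$ can be everted in $\R^7$ without $8$-tuple points.
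\end{cor}

\section{Framings and Handles}

\begin{lemma}\label{cpt}
Let $F_j:V\to E$ converge in $C^1$ to an immersion $F$, and let $C\subseteq V$ be compact. Suppose that for each $j$ we have $k$ distinct points with a common image under $F_j$, and that their distances from $C$ tend to $0$. Then a subsequence of these $k$-tuples converges to $k$ distinct points of $C$ with a common image under $F$.

In particular, a bound on $\mu(F|_C)$ remains valid on a neighborhood of $C$, and for all maps near $F$.
\end{lemma}

\begin{proof}
Take a convergent subsequence. Every point of $C$ has a neighborhood on which $F_j$ is injective for all large $j$, so the $k$ limit points are distinct.
\end{proof}

A ``framing'' of an oriented $n$-manifold $N$ is an orientation preserving trivialization of $\varepsilon\oplus TN$, where $\varepsilon$ is a trivial line bundle. An immersion $g:N\to E$ determines a framing $\varphi(g)$, in which $\varepsilon$ goes to the positive normal. If $V$ is a cobordism from $N$ to $N'$, we let $\varepsilon$ point into $V$ along $N$, and out of $V$ along $N'$. We use the following facts.

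\begin{enumerate}
\item $g\mapsto\varphi(g)$ is a bijection from regular homotopy classes to homotopy classes of framings ([Sm], [Hi]).
\item If $V$ is built on $N$ with handles of index $\leq n$, and $\Phi$ is a trivialization of $TV$ extending $\varphi(g)$, then $g$ extends to an immersion $V\to E$ whose differential is homotopic to $\Phi$ ([Hi]).
\item Two immersions are cobordant iff the corresponding stably framed manifolds are framed cobordant ([W]).
\end{enumerate}

For $V$ as in (2), any stable framing of $V$ which extends $\varphi(g)$ comes from such a $\Phi$, because $SO/SO(n+1)$ is $n$-connected. So the next lemma may also be applied to stable framings.

\begin{lemma}\label{thin}
Let $V$ be a cobordism from $N$ to $N'$, built on $N$ with handles of index $\leq k$, where $k\leq n$. Let $g:N\to E$ be an immersion and $\Phi$ a trivialization of $TV$ extending $\varphi(g)$. Then there is an immersion $g':N'\to E$, with $\varphi(g')$ homotopic to $\Phi|_{N'}$, such that
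$$\mu(g')\leq\max(\mu(g),\,k+1).$$
If $N$ is empty, we may achieve $\mu(g')\leq (n+1)/(n+1-k)$.
\end{lemma}

\begin{proof}
Extend $g$ to an immersion $F:V\to E$ as in (2). Take a Morse function and a gradient-like field giving the handles. Let $C$ be the union of $N$ and the descending discs. It is compact, and $C-N$ is a finite union of submanifolds of dimension $\leq k$.

Perturb $F$ into general position on these submanifolds and on $N$, by multijet transversality. By Lemma \ref{cpt} we still have $\mu(F|_N)\leq\mu(g)$. If $a$ points of $N$ and $b\geq 1$ points of $C-N$ have a common image, then
$$a+b(n+1-k)\leq n+1 .$$
It follows that $a+b\leq k+1$, and that $b\leq (n+1)/(n+1-k)$. So $F|_C$ satisfies the required bound. By Lemma \ref{cpt}, so does $F|_U$ for some neighborhood $U$ of $C$.

Rescale the field so that it vanishes on $N$, and let $\psi_t:V\to V$, $t\geq 0$, be its backward flow. The compact sets $\psi_t(V)$ decrease to $C$, so $\psi_t(V)\subseteq U$ for large $t$. Take $g'=F\circ\psi_t|_{N'}$. It is regularly homotopic to $F|_{N'}$, and so has the correct framing.
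\end{proof}

\begin{lemma}\label{unstable}
If the immersions $f,g:M\to E$ have homotopic stable framings, then $f$ is regularly homotopic to an immersion of multiplicity $\leq\max(\mu(g),2)$.
\end{lemma}

\begin{proof}
Let $R$ be a fixed reflection of $E$, and for $x\in S^n$ let $R_x$ be the reflection in $x^\perp$. The map $\tau(x)=RR_x$ generates the kernel of $\pi_n(SO(n+1))\to\pi_n(SO)$ ([St], \S23). The homotopy fiber of $SO(n+1)\to SO$ is $(n-1)$-connected. Hence, up to homotopy, $\varphi(f)$ is the product of $\varphi(g)$ with a power of $\tau\circ\kappa$, where $\kappa:M\to S^n$ has degree one. By (1) it is enough to realize multiplication by $(\tau\circ\kappa)^{\pm1}$ without exceeding multiplicity $\max(\mu(g),2)$.

Let $\iota:S^n\to E$ be the inclusion. Then $\varphi(R\iota)=\tau\cdot\varphi(\iota)$. Place the embedding $R\iota$ far from $g(M)$, and join $S^n$ to $M$ by a 1-handle. This gives a parallelized cobordism from $M\sqcup S^n$ to $M$.

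If the sphere carried $\varphi(\iota)$, which extends over the ball, then the outgoing framing would be $\varphi(g)$. Making $\tau$ constant outside a disc that misses the handle, we see that the actual outgoing framing is $(\tau\circ\kappa)\cdot\varphi(g)$. Now apply Lemma \ref{thin} with $k=1$. The same construction with the orientation of $M$ reversed replaces $\kappa$ by a map of degree $-1$, and so gives the inverse.
\end{proof}

The next lemma is standard surgery below the middle dimension.

\begin{lemma}\label{trade}
Let $1\leq c\leq (n-1)/2$ and let $Q$ be a closed $(c-1)$-connected $n$-manifold. Let $W$ be a connected stably framed cobordism from $Q$ to a possibly empty manifold $Q'$. Then there is a stably framed cobordism with the same framed boundary, which is built on $Q$ with handles of index $>c$.
\end{lemma}

\begin{proof}
Since $W$ is connected we may assume it has no 0-handles. Suppose the lowest index present is $j\leq c$. The attaching spheres of the $j$-handles are null-homotopic in $Q$, and as $2j<n$ they bound disjoint embedded discs. So $Q\times[0,1]$ together with the $j$-handles is a boundary connected sum of $Q\times[0,1]$ with disc bundles over $S^j$. These bundles are stably trivial of rank $n+1-j>j$, and hence trivial.

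With suitable trivializations, surgery on their zero sections preserves the stable framing ([KM], \S\S5--6). It replaces each $S^j\times D^{n+1-j}$ by $D^{j+1}\times S^{n-j}$, that is, each $j$-handle by an $(n-j)$-handle. We have $n-j>c$. Reorder the handles by index and repeat.
\end{proof}

\section{Immersions of Multiplicity $\leq r$}

\begin{prop}\label{null}
Let $1\leq c\leq (n-1)/2$. A closed $(c-1)$-connected stably framed $n$-manifold $Q$ which is framed null-cobordant has an immersion in $E$, inducing its stable framing, of multiplicity $\leq (n+1)/(c+1)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{trade} to a connected null-cobordism of $Q$, and turn the result upside down. It is then built on the empty set with handles of index $\leq n-c$, and Lemma \ref{thin} applies.
\end{proof}

Since $(n+1)/(c+1)\geq 2$, Theorem \ref{B} follows from Proposition \ref{null} and Lemma \ref{unstable}.

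\begin{proof}[Proof of Theorem \ref{A}]
A regular homotopy is a cobordism, which gives one direction. For the other, let $g:N\to E$ be cobordant to $f$, with $\mu(g)\leq r$. After adding a distant sphere, and attaching 1-handles by Lemma \ref{thin}, we may assume $N$ is nonempty and connected. Put $c=\lfloor (n-1)/2\rfloor$. As $r$ is an integer, we have $n-c+1\leq r$.

Give $N\times[0,1]$ the product framing, remove an open ball, apply Lemma \ref{trade} with $Q=S^n$, and put the ball back. We obtain a stably framed manifold $W$ which has one 0-handle, and all of whose other handles have index $>c$. Its boundary, regarded as incoming, is $N\sqcup(-N)$, where $-N$ is the framed inverse of $N$.

Let $V$ be the boundary connected sum of $M\times[0,1]$ and $W$, taken along $M\times\{0\}$ and $-N$. It is a stably framed cobordism from $N\sqcup Q$ to $M$, where now $Q=M\#(-N)$. The sum may be formed at a point of $-N$ lying on the 0-handle, since the belt spheres of the other handles have positive codimension. So $V$ is built on its outgoing end $M$ with handles of index $>c$. Dually, it is built on $N\sqcup Q$ with handles of index $\leq n-c$.

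The manifold $Q$ is connected, and it is framed null-cobordant because $f$ and $g$ are cobordant. By Proposition \ref{null}, with connectivity parameter 1, it has an immersion of multiplicity $\leq (n+1)/2\leq r$ inducing its stable framing. We place this immersion far from $g(N)$.

Lemma \ref{thin} now gives an immersion of $M$, with the stable framing of $f$, of multiplicity $\leq\max(r,n-c+1)=r$. Lemma \ref{unstable} completes the proof.
\end{proof}

We now count the points of highest multiplicity.

\begin{lemma}\label{par}
Let $P_d$ be the number of $(m+1)$-tuple points of index $d$ of a self-transverse immersion of a closed oriented $m$-manifold in $\R^{m+1}$, $m\geq 3$. If $m$ is even then every $P_d$ is even. If $m\geq 5$ is odd then $\sum_dP_d$ is even.
\end{lemma}

\begin{proof}
The second statement is the theorem of [E], according to which the total can be odd only for $m=0,1,3$.

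For the first, consider the graph whose vertices are the $(m+1)$-tuple points and whose edges are the arcs of $m$-tuple points. The index is constant along each edge. A vertex of index $d$ has $m+1$ half-edges of index $d$, lying on the positive side of the remaining sheet, and $m+1$ of index $d+1$. So the number of half-edges of index $d$ is $(m+1)(P_d+P_{d-1})$, and this number is even. Thus $P_d\equiv P_{d-1}$ mod 2 for all $d$, while $P_d=0$ for large $d$.
\end{proof}

\begin{lemma}\label{cancel}
Two $(n+1)$-tuple points $p,q$ of a self-transverse immersion in $E$ which have the same index can be removed by a cobordism, without affecting the other $(n+1)$-tuple points or their indices.
\end{lemma}

\begin{proof}
Take small coordinate balls about $p$ and $q$ in which the sheets are the coordinate hyperplanes, with the coordinates increasing to the positive side. Join the two balls by an embedded arc which starts and ends in the positive orthants, and crosses the image transversally at simple points. The winding numbers at its ends are equal, so the signs of the crossings add up to 0. Two consecutive crossings of opposite sign are removed by attaching a thin tube along the arc between them. So we may assume the arc misses the image.

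Let $K$ be the ball formed by the two coordinate balls and a thin neighborhood of the arc. In $K$ the image is the union of the zero sets of the components of a map $h:K\to\R^{n+1}$. Here $h$ is given by the coordinates in the two balls, and has positive components along the arc. Its only zeros are $p$ and $q$. Interchanging two coordinates at $q$ if necessary, we may assume they have opposite signs.

Then $h$ is homotopic, relative to a neighborhood of $\pa K$, to a map without zeros. For a generic such homotopy, the zero sets of the components give the required cobordism. None of these operations changes the winding numbers near the other $(n+1)$-tuple points.
\end{proof}

\begin{dfn}\label{Sigma}
Let $\nu_0,\dots,\nu_{n+1}$ be the unit vectors to the vertices of a regular simplex centered at $0\in E$. Let $\Sigma$ consist of the $n+2$ unit spheres centered at the points $-\nu_i/2$, with positive side outward. For $d\in\Z$, let $\Sigma_d$ be $\Sigma$ together with $|d|$ concentric spheres enclosing it. Their positive side is outward if $d>0$ and inward if $d<0$.
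\end{dfn}

The spheres of $\Sigma$ have no common point. Those other than the $j$th meet in the two points $s\nu_j$ with $s^2-s/(n+1)=3/4$. One of these points is inside the $j$th sphere and one is outside. So the $(n+1)$-tuple points of $\Sigma_d$ are $n+2$ points of index $d$ and $n+2$ points of index $d+1$.

\begin{proof}[Proof of Corollary \ref{top}]
The parity of the number of $(n+1)$-tuple points is a cobordism invariant, so the condition for $n=3$ is necessary. By Lemma \ref{par} the number is even for $n\geq 4$. So assume $f$ is generic and the number is even.

If $n$ is even then all $P_d$ are even. If $n$ is odd, adding a distant copy of the null-cobordant immersion $\Sigma_d$ changes the parities of exactly $P_d$ and $P_{d+1}$. So in this case too we can make all $P_d$ even. By Lemma \ref{cancel}, $f$ is cobordant to an immersion of multiplicity $\leq n$. Now apply Theorem \ref{A} with $r=n$.
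\end{proof}

\section{Bubbles}

In $\R\times\R^n$, let $J=[0,1]\times\{0\}$ and let $D$ be the unit ball centered at $(2,0)$. Fix an isotopy $e_\delta$, $0<\delta\leq 1$, of embeddings $\R^n\to\R\times\R^n$, which is constant outside the unit disc and such that $e_1$ is the inclusion of $\{0\}\times\R^n$. For small $\delta$ we require the image of $e_\delta$ to coincide with $(\{0\}\times\R^n)\cup\pa D$ outside the $\delta$-neighborhood of $J$, and to be a tube about $J$ inside it.

\begin{dfn}
A ``bubble'' is an embedding $D\to E$. It is ``positive'' if it preserves orientation, and ``negative'' otherwise. The positive side of its boundary sphere is accordingly the outside or the inside. A ``system'' $(f,b)$ consists of an immersion $f:M\to E$ and bubbles $b=(b_1,\dots,b_k)$. It is ``admissible'' if the disjoint union of $f$ and the $k$ spheres has multiplicity $\leq n+1$.
\end{dfn}

We join the spheres of a system to $f$ as follows. Choose $k$ disjoint oriented charts in $M=\{0\}\times M$. Use them to place copies $J_j\cup D_j$ of $J\cup D$ in $\R\times M$, reflected to the side of negative $\R$-coordinate when $b_j$ is negative. Choose an orientation preserving immersion $F$ of a neighborhood of $M\cup\bigcup_j(J_j\cup D_j)$ into $E$ which extends $f$ and the $b_j$. Applying $e_\delta$ in each chart and composing with $F$, we get an immersion $f\#b:M\to E$.

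Let $C=M\cup\bigcup_j(J_j\cup\pa D_j)$. We call $F$ ``good'' if no $n+2$ points of $C$, one of them on a segment $J_j$, have a common image. In a generic one-parameter family, suppose $a$ points of the $n$-dimensional part of $C$ and $a'\geq 1$ points of the segments have a common image. Then $a+a'n\leq n+2$, so $a+a'\leq 3$. Thus generic one-parameter families are good. Lemma \ref{cpt} gives:

\begin{quote}
$(*)$ For a compact family of good $F$, and all small $\delta$, the points of multiplicity $\geq n+2$ of $f\#b$ are exactly those of the system $(f,b)$, with the same sheets and the same indices.
\end{quote}

We always take $F$ good and $\delta$ small. So $f\#b\in I$ if $(f,b)$ is admissible. Bubbles may also be attached in several rounds, by using disjoint charts.

\begin{lemma}\label{bub}
Let $(f,b)$ be admissible.
\begin{enumerate}
\item[(a)] $[f\#b]$ does not depend on the choices, and does not change under deformation of $(f,b)$ through admissible systems.
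\item[(b)] If $b_k(D)$ contains no $(n+1)$-tuple point of the rest of the system, then $b_k$ may be omitted without changing $[f\#b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two choices of charts are related, on the unit discs, by an isotopy of $M$. Precomposition with this isotopy preserves multiplicities, so we may keep the charts fixed.

Take a path of admissible systems, and good $F_0,F_1$ over its ends. Extend $F_0$ along the path. At the end we have two immersions which we may assume agree near $M$ and the $D_j$. By [Sm], [Hi], the obstruction to a regular homotopy between them, relative to $M$ and the $D_j$, is one element of $\pi_1(SO(n+1))=\Z/2$ for each $J_j$. This element is changed if we prolong the path by precomposing $b_j$ with a full turn of $D$, and such a turn does not move the sphere.

So $F_0$ and $F_1$ are joined by a path lying over admissible systems. Admissibility is an open condition, so we may make this path generic. Now apply $(*)$.

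(b) Shrink $b_k$ within its own image to a tiny ball. This is an admissible deformation. We may assume that the rest of the system is self-transverse, so that it has finitely many $(n+1)$-tuple points. Choose $F$ for the other bubbles, and a small ball $U\subseteq E$ which meets the image of their $C$ in a single disc of $f(M)$.

Carry $b_k$ into $U$, avoiding the $(n+1)$-tuple points. By (a) we may assume that $F$ embeds the whole track of the $k$th copy of the isotopy $e_\delta$ in $U$. Letting $\delta$ increase to 1 in this chart then retracts the bubble within $I$.
\end{proof}

\begin{dfn}
Regard $\Sigma_d$ as a collection of bubbles. Define $T_d:\pi_0(I)\to\pi_0(I)$ by $T_d[f]=[f\#\Sigma_d]$, where $\Sigma_d$ is placed far from $f(M)$.
\end{dfn}

By Lemma \ref{bub}(a) the maps $T_d$ are well defined and commute with each other.

\begin{lemma}\label{move}
Let $f\in I$, and let a similar copy of $\Sigma$ lie in a ball which misses $f(M)$ and on which $w_f=d$. Then $[f\#\Sigma]=T_d[f]$.
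\end{lemma}

\begin{proof}
We may assume $f$ is self-transverse. We first show how a collection $b$ of bubbles, contained in a tiny ball $K$, is taken across a sheet.

Let $U$ be a ball meeting $f(M)$ in a single unknotted disc, and suppose $K\subseteq U$ lies on the positive side. Take a negative bubble $S$ in $U$ on the negative side, and form $f\#S$ so that the new sheet is embedded in $U$. The two sheets are isotopic in $U$, and the interior of $S$ is on the positive side of the new one. So there is a compactly supported isotopy of $U$ which takes $f$ to $f\#S$, and takes $K$ into $S$ by a similarity.

This isotopy preserves multiplicities. Hence $b$ may be moved to the negative side, at the price of one negative bubble enclosing it. In the same way it may be moved from the negative side to the positive side, at the price of one positive bubble enclosing it. In both cases the sign of the new bubble is minus the change in $w_f$.

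Now shrink $\Sigma$ and carry it along a generic path until it is far from $f(M)$. It arrives enclosed in concentric bubbles whose signs add up to $d$. These can be permuted by an admissible deformation. Two outermost bubbles of opposite sign can be removed, since they are what is produced by taking the remaining bubbles across an outer sheet of $f$ and back. We are left with $\Sigma_d$.
\end{proof}

\section{Regular Homotopies without $(n+2)$-Tuple Points}

A generic regular homotopy leaves $I$ at finitely many times. At each such time we have an immersion $g$ with a single point $p$ of multiplicity $\geq n+2$. Exactly $n+2$ sheets pass through $p$, and any $n+1$ of them are transverse. We call such a $g$ a ``wall'' of index $\ind(p)$. Near $g$ the space $I$ has two sides, which we call the two ``resolutions'' of $g$, and the regular homotopy passes from one to the other.

\begin{prop}\label{wall}
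If $g_1,g_2$ are the two resolutions of a wall $g$ of index $d$, in either order, then $T_d[g_1]=[g_2]$.
\end{prop}

\begin{proof}
We first make the sheets at $p$ standard, and then turn them into bubbles.

\emph{Step 1.} Let $u_0,\dots,u_{n+1}$ be the positive unit normals of the sheets at $p$, and let
$$\Delta_i=(-1)^i\det(u_0,\dots,\widehat{u_i},\dots,u_{n+1}),$$
so that $\sum\Delta_iu_i=0$. If the sheets are pushed in the positive direction by small amounts $a_i$, they retain a common point iff $\Psi(a)=0$, for a function $\Psi$ with $d\Psi(0)=\sum\Delta_i\,da_i$. We label the two resolutions by the sign of $\Psi$. Thus pushing the $i$th sheet alone to its positive side gives the resolution labelled by the sign of $\Delta_i$.

We now move one sheet at a time, as in [N2, Proposition 2.2]. Isotope the $i$th sheet within a small ball about $p$, keeping $p$ fixed. In this ball the other sheets have only $p$ in common, so no new $(n+2)$-tuple point appears. The sheet pushed off $p$ to either side can follow the isotopy, and $\Delta_i$ does not change. So the index is preserved, and so are the components of the two labelled resolutions.

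Choose a regular simplex $\nu_0,\dots,\nu_{n+1}$ in general position with respect to the $u_i$. Taking $i=0,\dots,n+1$ in turn, in smaller and smaller balls, we make the $i$th sheet flat near $p$, with positive normal $\nu_i$. Since $\sum\nu_i=0$, all the $\Delta_i$ now have the sign of $\det(\nu_1,\dots,\nu_{n+1})$, and we are free to choose this sign.

Let $g^+$ and $g^-$ be obtained by pushing all the sheets to the positive side and to the negative side respectively. By choosing the sign we may arrange that $[g^-]=[g_1]$ and $[g^+]=[g_2]$. It remains to show that $T_d[g^-]=[g^+]$.

\emph{Step 2.} Put $p=0$, and let $x_i(y)=\nu_i\cdot y$. In a small ball $U$ about $0$ the image consists of the hyperplanes $x_i=0$, and $\sum x_i=0$. Suppose that for every $i$ the $i$th sheet is replaced in $U$ by an embedded disc lying in the half-space $x_i\leq 0$. Then the only possible $(n+2)$-tuple point in $U$ is $0$.

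Let $f$ be obtained from $g$ by denting each sheet within its half-space, so that near $0$ it lies at the level $x_i=-\eta$. Then $f\in I$ and $w_f(0)=d$. Take $\rho$ much smaller than $\eta$. For $|s|\leq\rho/2$, let $b^s$ consist of the $n+2$ positive round bubbles of radius $\rho$ centered at the points $-(\rho-s)\nu_i$. They miss $f(M)$. Join the $i$th bubble to the $i$th dented sheet by a straight tube along the line $\R\nu_i$.

The $i$th sheet of $f\#b^0$ is an embedded disc in $x_i\leq 0$ which passes through $0$. It is isotopic to the $i$th sheet of $g$ through such discs, relative to a neighborhood of $\pa U$. All these discs are tangent to $x_i=0$ at $0$. So $g$ is joined to $f\#b^0$ by a path of walls, which carries along the two resolutions.

The $i$th tube lies in $x_i\leq-\rho$. Hence for small $|s|$ the tubes contain no $(n+2)$-tuple points, however thin they are. We conclude that $[g^\pm]=[f\#b^s]$ for small $s$ of the corresponding sign. For $s\neq 0$ the spheres of $b^s$ have no common point, since only $0$ is equidistant from their centers. So by Lemma \ref{bub}(a) this equality holds for all $0<|s|\leq\rho/2$.

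For $s=\rho/2$ the collection $b^s$ is a similar copy of $\Sigma$, and Lemma \ref{move} gives $[g^+]=T_d[f]$. For $s<0$ the $i$th ball lies in $x_i<0$, so the balls have no common point. By Lemma \ref{bub}(b) we may omit one of them, and then all the others. So $[g^-]=[f]$.
\end{proof}

The second part of the next proposition corresponds to the 10 term relation of [N2]. As there, indices are shifted by passing one more sheet through the configuration.

\begin{prop}\label{rel}
Let $f\in I$ and $d\in\Z$.
\begin{enumerate}
\item[(a)] $[f]$ and $T_d[f]$ contain the two resolutions of a wall of index $d$, and $T_d^2=1$.
\item[(b)] If $n$ is even then $T_{d+1}=T_d$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) In the distant copy of $\Sigma_d$, make the enclosing spheres large. Move the center of the $i$th unit sphere from $-\nu_i/2$ to $-3\nu_i/2$, for all $i$ at once. By $(*)$ we cross exactly one wall, and it has index $d$. Afterwards all the bubbles may be omitted by Lemma \ref{bub}(b). Proposition \ref{wall} now gives $T_d(T_d[f])=[f]$.

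(b) Add to $\Sigma_d$ one positive bubble $S$ which encloses $\Sigma$ and lies well inside the other enclosing spheres. The result represents $T_{d+1}[f]$. If $d<0$, this uses the cancellation of opposite bubbles from the proof of Lemma \ref{move}.

Move $S$ generically off $\Sigma$, staying inside the other enclosing spheres, and then omit it. We arrive at $T_d[f]$. On the way, the sphere of $S$ passes each $(n+1)$-tuple point of $\Sigma$ an odd number of times. By the remark following Definition \ref{Sigma}, $n+2$ of these points give walls of index $d$, and $n+2$ give walls of index $d+1$. So by Proposition \ref{wall} and part (a),
$$T_d[f]=T_d^{\,n+2}\,T_{d+1}^{\,n+2}\,T_{d+1}[f].$$
For even $n$ the right hand side is $T_{d+1}[f]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Two generic regular homotopies with the same ends form a loop. Its track is a self-transverse immersion of $M\times S^1$ into $B\times S^1$, for a large ball $B\subseteq E$. Embed $B\times S^1$ in $\R^{n+2}$ in the standard way. The $(n+2)$-tuple points of the track are those of the loop, and the winding numbers agree with those in the slices. Lemma \ref{par}, with $m=n+1$, shows that $\St$ vanishes on the loop. So $\St(f,g)$ is well defined. It is additive, and it vanishes if $[f]=[g]$.

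Conversely, suppose a generic regular homotopy from $f$ to $g$ crosses walls of indices $d_1,\dots,d_k$. By Proposition \ref{wall},
$$[g]=T_{d_k}\cdots T_{d_1}[f].$$
If $\St(f,g)=0$, then for odd $n$ each index occurs an even number of times, and for even $n$ the number $k$ is even. The $T_d$ commute, so in both cases Proposition \ref{rel} shows that the product is the identity. Thus $[g]=[f]$, which together with additivity proves injectivity.

Finally, by Proposition \ref{rel}(a), applying $T_d$ adds $z^d$ to $\St$. So every element of $\Lambda$ is attained.
\end{proof}

\begin{proof}[Proof of Corollary \ref{emb}]
Take a generic regular homotopy between the two embeddings, and consider its track in $E\times[0,1]$. Each embedding bounds a compact region. Push these regions into $E\times(-\infty,0]$ and $E\times[1,\infty)$, and use them to cap off the track.

We get a closed oriented hypersurface immersed in $\R^{n+2}$. It has the same $(n+2)$-tuple points as the regular homotopy, with the same indices. By Lemma \ref{par} we have $\St=0$, and Theorem \ref{C} applies. The last statement follows since, by [Sm], all immersions $S^6\to\R^7$ are regularly homotopic.
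\end{proof}

\end{document}
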